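\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\trace}{trace}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Beltrami fields construction]
{A short proof of the Beltrami fields construction of Einstein self-dual metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\section*{Abstract}
\begin{quote}
{\footnotesize
We give a short proof of the theorem of Pantilie and Wood which relates
Ricci-flat self-dual metrics to Beltrami fields on the three-sphere. One
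implication comes from the exterior derivative of a two-form, and the other
from a single Lie derivative of the metric.}
\end{quote}

\section*{Introduction}

In \cite{PW}, R.~Pantilie and J.C.~Wood found a counterpart, over the
three-sphere, of the ansatz of G.W.~Gibbons and S.W.~Hawking \cite{GH}. They
associate a four-dimensional metric to any one-form $A$ on an open subset of
$S^3$. Their main theorem (Theorem \ref{thm:main} below) says that this metric
is Einstein exactly when $A$ is a Beltrami field, and that it is then
Ricci-flat and self-dual.

The proof in \cite{PW} belongs to the theory of harmonic morphisms. It uses
formulae from \cite{Pan} for the Ricci tensor of the domain of a harmonic
morphism, the real-analyticity of Einstein metrics and of the data of harmonic
morphisms between them, and a calculation, left to the reader, which shows that
certain almost Hermitian structures are K\"ahler. The construction is also a
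special case of D.M.J.~Calderbank's theory of affine monopoles on
Einstein--Weyl spaces \cite[Theorem V]{Cal}. It was later placed in the
framework of twistorial maps by Pantilie and Wood \cite{PW2} and by E.~Loubeau
and Pantilie \cite{LP}; see \cite[Section 2]{BP} for a summary.

Here we give a direct proof in which the Levi-Civita connection of the metric
is never computed. The main idea is to apply the Bochner--Yano identity to the
pull-back of a unit left-invariant one-form $\sigma$ on $S^3$. The only
second-order term in that identity does not depend on $\sigma$, so it need not
be evaluated. What remains is the norm of one $4\times4$ matrix, and comparing
different choices of $\sigma$ gives the Beltrami fields equation, up to sign.
For the opposite implication, we note that the prospective K\"ahler forms
differ from the forms $A\wedge\sigma$ by exact forms, so that their closedness
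is checked in one line.

In Section 1 we state the theorem. In Section 2 we recall two classical
lemmas, with their short proofs. In Section 3 we prove the theorem and indicate
which ideas come from earlier work (Remark \ref{rem:credit}). The facts used
without proof are the Ricci identity, the block decomposition of the curvature
operator in dimension four, and the real-analyticity of harmonic functions on
Euclidean space.

\section{The construction}

The following is \cite[Theorem 1.3]{PW}. All objects are smooth, and forms on
$U$ are identified with their pull-backs to $(0,\infty)\times U$.

\begin{thm}[Pantilie--Wood] \label{thm:main}
Let $h$ be the metric of the unit sphere $S^3$ and let $A$ be a one-form on an
open set $U\subseteq S^3$. Endow $M=(0,\infty)\times U$ with the metric
\begin{equation} \label{e:g}
g=\rho^2h+\rho^{-2}(\rho\,\dif\rho+A)^2\qquad(\rho\in(0,\infty))\;.
\end{equation}
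Then the following assertions are equivalent:

{\rm (i)} $g$ is Einstein;

{\rm (ii)} for some orientation of $U$, the form $A$ satisfies the
\emph{Beltrami fields equation}
\begin{equation} \label{e:Bel}
\dif A+2{*A}=0\;.
\end{equation}
Furthermore, if {\rm (ii)} holds then $g$ is Ricci-flat, and it is self-dual
with respect to the orientation $\dif\rho\wedge\mathrm{vol}_h$.
\end{thm}

\begin{rem}
1) The orientation is chosen separately on each component of $U$. We may
therefore assume, from now on, that $U$ is connected.

2) The paper \cite{PW} also contains a classification of harmonic morphisms
with one-dimensional fibres from Einstein four-manifolds, based on earlier work
of Pantilie. We neither use nor reprove that result.
\end{rem}

\section{Some facts on vector fields and two-forms}

We write $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$ and
$\alpha\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$ for one-forms
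$\alpha$ and $\beta$. For any two-tensor $T$, including a two-form, $|T|^2$ is
the sum of the squares of all the entries of its matrix in an orthonormal
frame. The triple $(i,j,k)$ always denotes a cyclic permutation of $(1,2,3)$.

The first lemma is a case of the identity behind the theorems of S.~Bochner and
K.~Yano on harmonic and Killing vector fields (see \cite{Yano}).

\begin{lem} \label{lem:Yano}
Let $X$ be a vector field on a Riemannian manifold $(M,g)$ and let
$\sigma=g(X,\cdot)$. If\/ $\Div X=0$ and $\iota_X\dif\sigma=0$, then
\begin{equation} \label{e:Yano}
\Ric(X,X)=\tfrac12\Div\grad|X|^2+\bigl|\tfrac12\,\dif\sigma\bigr|^2
-\bigl|\tfrac12\,\Lie_Xg\bigr|^2\;.
\end{equation}
\end{lem}

\begin{proof}
By the Leibniz rule and the Ricci identity,
\[
\Div(\nabla_XX)=\trace(\nabla X\circ\nabla X)+X(\Div X)+\Ric(X,X)\;.
\]
As $g(\nabla_XX,Y)=\dif\sigma(X,Y)+\frac12Y(|X|^2)$ for all $Y$, we have
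$\nabla_XX=\frac12\grad|X|^2$. The symmetric and skew parts of $\nabla\sigma$
are $\frac12\Lie_Xg$ and $\frac12\dif\sigma$, so the trace above equals
$|\frac12\Lie_Xg|^2-|\frac12\dif\sigma|^2$.
\end{proof}

The second is the four-dimensional case of N.J.~Hitchin's criterion for a
metric to be hyper-K\"ahler \cite[Lemma 6.8]{Hit}.

\begin{lem} \label{lem:triple}
Let $(e^0,e^1,e^2,e^3)$ be a positive orthonormal coframe on an oriented
Riemannian four-manifold $(M,g)$. If the three forms
\begin{equation} \label{e:omega}
\omega_i=e^0\wedge e^i-e^j\wedge e^k
\end{equation}
are closed, then they are parallel, and $g$ is Ricci-flat and self-dual.
\end{lem}

\begin{proof}
The $\omega_i$ are orthogonal, have the same constant length and span the
bundle $\Lambda^-$ of anti-self-dual forms. Hence
$\nabla\omega_i=\alpha_k\otimes\omega_j-\alpha_j\otimes\omega_k$ for some
one-forms $\alpha_1,\alpha_2,\alpha_3$. For a one-form $\alpha$, put
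$J_i\alpha=*_g(\alpha\wedge\omega_i)$. If $e^0,e^1,e^2,e^3$ are identified with
the quaternions $1,\mathbf i,\mathbf j,\mathbf k$, then $J_1,J_2,J_3$ are the
right multiplications by $-\mathbf i,-\mathbf j,-\mathbf k$. In particular,
they are invertible and anticommute. The equation $\dif\omega_i=0$ reads
$J_j\alpha_k=J_k\alpha_j$, and so
\begin{align*}
J_1J_2\alpha_3&=J_1J_3\alpha_2=-J_3J_1\alpha_2=-J_3J_2\alpha_1\\
&=J_2J_3\alpha_1=J_2J_1\alpha_3=-J_1J_2\alpha_3\;.
\end{align*}
Thus $\alpha_3=0$ and, by cyclic symmetry, $\alpha_1=\alpha_2=0$. Therefore the
$\omega_i$ are parallel and $\Lambda^-$ is flat. The components of the
curvature of $\Lambda^-$ are the scalar curvature, the trace-free Ricci tensor
and the anti-self-dual Weyl tensor (see \cite[1.128]{Bes}), so all three
vanish.
\end{proof}

\section{Proof of the theorem and some related remarks}

Orient $U$. We call a positive orthonormal coframe
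$(\sigma_1,\sigma_2,\sigma_3)$ on $(U,h)$ \emph{standard} if
\begin{equation} \label{e:MC}
\dif\sigma_i=-2{*\sigma_i}=-2\,\sigma_j\wedge\sigma_k\;.
\end{equation}
Such coframes exist for both orientations: take the left-invariant coframe dual
to $\mathbf i,\mathbf j,\mathbf k$ on the group of unit quaternions, or its
pull-back by a reflection. Any constant matrix in $\mathrm{SO}(3)$ takes
standard coframes to standard coframes. Hence, at a given point, $\sigma_1$ can
be taken to be any unit covector.

Put
\[
u=\rho^2,\qquad\theta=\rho\,\dif\rho+A\,,\qquad B=\tfrac12{*\dif A}\,,
\]
and write $A=\sum A_i\sigma_i$ and $B=\sum B_i\sigma_i$. Then
$g=u\,h+u^{-1}\theta^2$ and
\begin{equation} \label{e:structure}
\dif u=2(\theta-A)\,,\qquad\dif\theta=2{*B}\;.
\end{equation}
The forms $e^0=\rho^{-1}\theta$ and $e^i=\rho\,\sigma_i$ are a positive
orthonormal coframe for $g$. Equation \eqref{e:Bel} says that $B=-A$; the same
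equation for the opposite orientation says that $B=A$.

\begin{prop} \label{prop:Ric}
There is a function $f$ on $M$ with the following property. For every standard
coframe, the vector field $X$ defined by $g(X,\cdot)=\sigma_1$ satisfies
$|X|^2=u^{-1}$ and
\begin{equation} \label{e:Ric}
\Ric(X,X)=f+2u^{-4}\bigl(B_1^2-A_1^2\bigr)\;.
\end{equation}
\end{prop}

\begin{proof}
We have $\sigma_1(X)=|X|^2=u^{-1}$ and $\theta(X)=\sigma_2(X)=\sigma_3(X)=0$.
By \eqref{e:MC}, $\frac12\dif\sigma_1=-u^{-1}e^2\wedge e^3$, so
$\iota_X\dif\sigma_1=0$ and $|\frac12\dif\sigma_1|^2=2u^{-2}$. Cartan's formula
$\Lie_X=\dif\,\iota_X+\iota_X\dif$, with \eqref{e:MC} and \eqref{e:structure},
gives
\begin{gather*}
X(u)=-2u^{-1}A_1\,,\qquad\Lie_X\theta=2u^{-1}(B_3\sigma_2-B_2\sigma_3)\,,\\
\Lie_X\sigma_1=2u^{-2}(A-\theta)\,,\qquad\Lie_X\sigma_2=2u^{-1}\sigma_3\,,\qquad
\Lie_X\sigma_3=-2u^{-1}\sigma_2\;.
\end{gather*}
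Hence $\Lie_Xh=4u^{-2}\sigma_1(A-\theta)$, and
\[
\tfrac12u^2\Lie_Xg=A_1(u^{-1}\theta^2-u\,h)+2u\,\sigma_1(A-\theta)
+2\,\theta\,(B_3\sigma_2-B_2\sigma_3)\;.
\]
In the coframe $(e^0,e^1,e^2,e^3)$, this tensor has the matrix
\begin{equation} \label{e:matrix}
\begin{pmatrix}
A_1&-u&B_3&-B_2\\
-u&A_1&A_2&A_3\\
B_3&A_2&-A_1&0\\
-B_2&A_3&0&-A_1
\end{pmatrix}.
\end{equation}
Its trace is zero, so $\Div X=0$. Adding the squares of its entries, we get
\[
\bigl|\tfrac12\Lie_Xg\bigr|^2
=2u^{-4}\bigl(u^2+|A|_h^2+|B|_h^2+A_1^2-B_1^2\bigr)\;.
\]
Lemma \ref{lem:Yano} now gives \eqref{e:Ric} with
$f=\frac12\Div\grad(u^{-1})-2u^{-4}\bigl(|A|_h^2+|B|_h^2\bigr)$, which does not
depend on the coframe.
\end{proof}

We shall also need unique continuation for Beltrami fields, which is well
known.

\begin{lem} \label{lem:uc}
If a one-form $P$ on $U$ satisfies $\dif P+2{*P}=0$, then either $P=0$ or $P$
is non-zero on a dense subset of $U$.
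\end{lem}

\begin{proof}
Regard $(0,\infty)\times U$, with the metric $\dif\rho^2+\rho^2h$, as a
connected open subset of Euclidean $\R^4$. The two-form
$\frac12\dif(\rho^2P)=\rho\,\dif\rho\wedge P-\rho^2{*P}$ is closed and
anti-self-dual, hence also coclosed. Its Cartesian components are therefore
harmonic functions, and so they are real-analytic. As this two-form vanishes
exactly where $P$ does, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that (ii) holds, and take a standard coframe for the orientation in
(ii). By \eqref{e:MC}, the forms \eqref{e:omega} are
\[
\omega_i=\theta\wedge\sigma_i-\rho^2{*\sigma_i}
=\tfrac12\,\dif(\rho^2\sigma_i)+A\wedge\sigma_i\;.
\]
Therefore
\begin{equation} \label{e:domega}
\dif\omega_i=\dif A\wedge\sigma_i+2A\wedge{*\sigma_i}
=(\dif A+2{*A})\wedge\sigma_i=0\;.
\end{equation}
By Lemma \ref{lem:triple}, $g$ is Ricci-flat and self-dual. This proves (i) and
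the last statement of the theorem.

Conversely, suppose that $\Ric=\kappa g$. Orient $U$ arbitrarily and fix
$x\in U$. The left hand side of \eqref{e:Ric} equals $\kappa u^{-1}$ for every
standard coframe. Thus $B(E)^2-A(E)^2$ has the same value for all unit vectors
$E\in T_xU$. Taking $E$ in the kernel of $B_x-A_x$, we see that this value is
zero. So the product of the linear forms $B_x-A_x$ and $B_x+A_x$ vanishes
identically, and hence one of them is zero. We have shown that
\begin{equation} \label{e:sign}
B_x=\pm A_x\qquad\text{for each }x\in U\;.
\end{equation}

It remains to show that one sign works on the whole of $U$. Let $P=A-B$ and let
$W$ be the open set on which $P\neq0$. On $W$, \eqref{e:sign} gives $B=-A$;
hence $P=2A$ and $\dif P+2{*P}=0$ there. The last equation holds on
$U\cap\overline W$ by continuity, and on the open set $U\setminus\overline W$
because $P$ vanishes there. So Lemma \ref{lem:uc} applies, and $W$ is dense or
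empty. If $W$ is dense then $B=-A$ on $U$, which is \eqref{e:Bel}. If $W$ is
empty then $B=A$ on $U$, which is \eqref{e:Bel} for the opposite orientation.
\end{proof}

\begin{rem} \label{rem:credit}
The overall plan, namely to get sufficiency from a hyper-K\"ahler structure and
necessity from the trace-free part of $\Ric$ on $\ker\theta$, is that of
\cite{PW}. Equation \eqref{e:Ric} agrees with the general formula
\cite[(3.2)]{PW}, quoted there from \cite{Pan}; see also \cite[Section 5]{LP}.
Checking that three two-forms are closed is the usual way to verify the
Gibbons--Hawking ansatz (cf.\ \cite{LeB}). The simplifications offered here are
the derivation of \eqref{e:Ric} from the matrix \eqref{e:matrix}, the
calculation \eqref{e:domega}, and the use of a linear equation for $P$ in place
of the regularity theory of Einstein metrics.
\end{rem}

\begin{rem}
The same argument covers the Gibbons--Hawking metrics
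$g=u\,h+u^{-1}\theta^2$, where now $U\subseteq\R^3$ is connected and open, $h$
is Euclidean, $u$ is a positive function on $U$ and $\theta=\dif t+A$. Take
$\sigma_i=\dif x_i$. Then $\omega_i=\theta\wedge\sigma_i-u\,{*\sigma_i}$
satisfies $\dif\omega_i=(\dif A-{*\dif u})\wedge\sigma_i$. In \eqref{e:matrix},
the entries $-u$ become zero and the $A_i$ are replaced by the components of
$-\frac12\dif u$. So, if $g$ is Einstein, ${*\dif A}=\pm\dif u$ at each point.
The form $P=\dif u+{*\dif A}$ is then closed and coclosed, hence real-analytic,
and the sign is fixed as before.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BP}
P.~Baird, R.~Pantilie, On Ricci solitons and twistorial harmonic morphisms,
arXiv:1210.4688.

\bibitem{Bes}
A.L.~Besse, \emph{Einstein manifolds}, Ergeb. Math. Grenzgeb. (3) \textbf{10},
Springer-Verlag, Berlin, 1987.

\bibitem{Cal}
D.M.J.~Calderbank, Selfdual Einstein metrics and conformal submersions,
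arXiv:math/0001041.

\bibitem{GH}
G.W.~Gibbons, S.W.~Hawking, Gravitational multi-instantons,
\emph{Phys. Lett. B} \textbf{78} (1978), 430--432.

\bibitem{Hit}
N.J.~Hitchin, The self-duality equations on a Riemann surface,
\emph{Proc. London Math. Soc.} (3) \textbf{55} (1987), 59--126.

\bibitem{LeB}
C.~LeBrun, Complete Ricci-flat K\"ahler metrics on $\mathbb{C}^n$ need not be
flat, \emph{Proc. Sympos. Pure Math.} \textbf{52}, Part 2 (1991), 297--304.

\bibitem{LP}
E.~Loubeau, R.~Pantilie, Harmonic morphisms between Weyl spaces and twistorial
maps, \emph{Comm. Anal. Geom.} \textbf{14} (2006), 847--881; arXiv:math/0405327.

\bibitem{Pan}
R.~Pantilie, \emph{Submersive harmonic maps and morphisms}, Ph.D. thesis,
University of Leeds, 2000.

\bibitem{PW}
R.~Pantilie, J.C.~Wood, A new construction of Einstein self-dual metrics,
\emph{Asian J. Math.} \textbf{6} (2002), 337--348; arXiv:math/0109184 (whose
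numbering we follow).

\bibitem{PW2}
R.~Pantilie, J.C.~Wood, Twistorial harmonic morphisms with one-dimensional
fibres on self-dual four-manifolds, \emph{Q. J. Math.} \textbf{57} (2006),
105--132; arXiv:math/0305110.

\bibitem{Yano}
K.~Yano, On harmonic and Killing vector fields, \emph{Ann. of Math.} (2)
\textbf{55} (1952), 38--45.

\end{thebibliography}

\end{document}
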